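\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\MMD}{\mathrm{MMD}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}

\begin{document}
\title{Kernel Two-Sample Statistics in High Dimension: A Short Proof of the
Null and Non-Null Central Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} Yan and Zhang showed that the sample maximum mean
discrepancy (MMD) with an isotropic kernel is asymptotically normal when the
dimension and the sample sizes diverge, under the null hypothesis and under
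local, higher-order local and fixed alternatives. We give one short proof of
all four statements. Whatever the alternative, the degenerate part of the
statistic is close to a quadratic form with a small operator norm, so that
only a sum of independent terms has to be examined in each case. The proof
uses no martingale central limit theorem and gives the rate $p^{-1/2}$ under
the null, where $p$ is the dimension. We also replace the tensor calculations
behind the moment discrepancy bound by a swapping argument, which removes one
of its assumptions.

\smallskip\noindent\textbf{Keywords:} Hoeffding decomposition; Maximum mean
discrepancy; Quadratic form; Stein's method.

\section{Introduction}
The maximum mean discrepancy \citep{gretton} and the energy distance
\citep{szekely} are standard tools for deciding whether two samples share a
distribution. Their behavior changes when the dimension $p$ grows with the
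total sample size $N$. \citet{yz}, henceforth YZ, described this change for
isotropic kernels and data generated by independent factors. Their main result
is a central limit theorem (CLT) for the sample MMD in four settings: the null
hypothesis, local alternatives, higher-order local alternatives and fixed
alternatives. These are Theorems 3, 1, 5 and 2 of the arXiv version, whose
numbering we use. They deduced that the test has trivial power when the first
$2r$ moments agree and $N=o(p^{2r-1/2})$, under two further assumptions.

YZ first expand the statistic in a Taylor series. They then calculate the
variances of the resulting terms, separately for the null hypothesis, the
second-order expansion and the higher-order expansion. Normality of the leading
term comes from an adaptation of the martingale proof of \citet{cq}, or from
Lyapunov's theorem, with the verifications omitted. Two other approaches are
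close to this one. \citet{gs} combine the Hoeffding decomposition with a
martingale Berry--Esseen bound, and obtain a null CLT under moment conditions on
the kernel. \citet{huang} approximate general U-statistics of degree two by
Gaussian quadratic forms, using a spectral truncation, Lindeberg's method and
an anti-concentration inequality.

Our proof rests on three observations. First, it is better to project before
expanding. A first-order expansion always suffices for the degenerate part of
the statistic, with no relation between $N$ and $p$. Higher-order expansions are
needed only for the linear part, which is a sum of independent variables.
Second, the leading term should be viewed as a polynomial in the scalar factors
rather than as a martingale in the observations. Its matrix is a Kronecker
product up to bounded factors, so its operator norm is bounded in one line. One
lemma on quadratic polynomials then gives normality in all four settings.
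Third, the population MMD is a difference in each of its two arguments.
Swapping a few factors at a time in both arguments shows directly why matched
moments cancel. Table~\ref{tab} compares the two proofs.

\begin{table}[ht]
\centering\small
\caption{Steps in the proof of YZ and their replacements.}\label{tab}
\smallskip
\begin{tabular}{lll}
Step & YZ & This paper\\ \hline
Moment bounds & Lemmas A.2--A.5 & Lemma~\ref{lem:mom}\\
Remainder variances & Sections B.2, B.3 and B.4 & Display \eqref{eq:proj}\\
Normality & Martingale and Lyapunov CLTs & Lemma~\ref{lem:clt}\\
Matched moments & Section B.5, Lemma 2, Assumption 9 & Proposition~\ref{prop:match}
\end{tabular}
\end{table}

The tools are classical, and the contribution lies in how they are combined.
The projection is that of \citet{hoeffding}. \citet{gs} apply it to the whole
statistic, and YZ apply it to individual Taylor terms in their Section B.4. The
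expansion of the kernel about the mean squared distance follows YZ and goes
back at least to \citet{elk}. Normal approximation of quadratic forms under a
spectral condition was studied by \citet{dejong}, and by Stein's method in
\citet[Proposition 3.1]{chatterjee} and \citet{ps}. We prove the version that
we need. The swapping idea is due to \citet{lindeberg}. We quote only two
results without proof, Burkholder's inequality and Stein's basic bound, both
stated in Appendix~\ref{app:A}. The proof of the four CLTs consists of
Appendices~\ref{app:A} and~\ref{app:B}.

We close with notation. We write $\|x\|$ for the Euclidean norm, $\|A\|_\op$
and $\|A\|_\F$ for the operator and Frobenius norms, and
$\|W\|_s=(E|W|^s)^{1/s}$. The Wasserstein distance from the law of $W$ to
$N(0,1)$ is $d(W)$, the largest difference between the two expectations of a
$1$-Lipschitz function. Thus $d(W+R)\le d(W)+\|R\|_2$, and $d(W)\to0$ implies
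convergence in distribution. The letter $C$ denotes constants that depend only
on the kernel profile and on the bounds and orders in the assumptions. For
positive sequences, $a=\Theta(b)$ means $a=O(b)$ and $b=O(a)$, and
$a=\omega(b)$ means $b=o(a)$.

\section{Preliminaries}
Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be independent random samples from
distributions $P_X$ and $P_Y$ on $\mathbb R^p$. List them in this order as
$Z_1,\dots,Z_N$, where $N=n+m$. As in YZ, the kernel is
$k(x,y)=f(\|x-y\|^2/p)$. For $i\ne j$, put $k_{ij}=k(Z_i,Z_j)$ and
\[
w_{ij}=\begin{cases}1/\{n(n-1)\},& i,j\le n,\\ 1/\{m(m-1)\},& i,j>n,\\
-1/(nm),&\text{otherwise.}\end{cases}
\]
The unbiased sample MMD and its population counterpart are
\[
\MMD^2_{n,m}=\sum_{i\ne j}w_{ij}k_{ij},\qquad \MMD^2=E(\MMD^2_{n,m}).
\]
For a symmetric array $\rho$, in which $\rho_{ij}$ is a square-integrable
function of $(Z_i,Z_j)$, define
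\[
\Pi(\rho)=2\sum_{i\ne j}w_{ij}\{E(\rho_{ij}\mid Z_i)-E\rho_{ij}\},\qquad
\rho^\circ_{ij}=\rho_{ij}-E(\rho_{ij}\mid Z_i)-E(\rho_{ij}\mid Z_j)+E\rho_{ij}.
\]
With $L=\Pi(k)$, these definitions give the Hoeffding decomposition
\begin{equation}\label{eq:hoef}
\MMD^2_{n,m}-\MMD^2=L+\sum_{i\ne j}w_{ij}k^\circ_{ij}.
\end{equation}
In terms of the witness function $\psi(z)=Ek(z,X_1)-Ek(z,Y_1)$,
\begin{equation}\label{eq:L}
L=\frac2n\sum_{i=1}^n\{\psi(X_i)-E\psi(X_i)\}
-\frac2m\sum_{j=1}^m\{\psi(Y_j)-E\psi(Y_j)\}.
\end{equation}

\section{Null and non-null central limit theorems}
\subsection{Assumptions and a single expansion}
The following conditions are implied by Assumptions 1--5 of YZ.

\begin{assumption}\label{a1}
$X_i=\Gamma_1U_i+\mu_1$ and $Y_j=\Gamma_2V_j+\mu_2$, where
$\Gamma_1,\Gamma_2\in\mathbb R^{p\times q}$, $q$ is arbitrary, and $(U_i)$ and
$(V_j)$ are independent random samples. The entries of each $U_i$ and $V_j$ are
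independent, with mean zero, variance one and uniformly bounded eighth moments.
\end{assumption}
\begin{assumption}\label{a2}
The matrices $\Sigma_i=\Gamma_i\Gamma_i^\top$ satisfy $\|\Sigma_i\|_\op\le K$
and $\tr\Sigma_i=\Theta(p)$. The vector $\delta=\mu_1-\mu_2$ satisfies
$\|\delta\|^2=O(p)$.
\end{assumption}
\begin{assumption}\label{a3}
$n,m\ge2$, and $n/N$ is bounded away from $0$ and $1$.
\end{assumption}
\begin{assumption}\label{a4}
The function $g(x)=f(x^2)$ has bounded continuous derivatives of orders $1,2,3$
on $[0,\infty)$.
\end{assumption}

For $i\ne j$, let
\[
\tau_{ij}=p^{-1}E\|Z_i-Z_j\|^2,\qquad D_{ij}=p^{-1}\|Z_i-Z_j\|^2-\tau_{ij}.
\]
In the three cases defining $w_{ij}$, the value of $\tau_{ij}$ is
$\tau_1=2\tr\Sigma_1/p$, $\tau_2=2\tr\Sigma_2/p$ and
$\tau_3=(\tr\Sigma_1+\tr\Sigma_2+\|\delta\|^2)/p$. These numbers stay in a
compact subinterval of $(0,\infty)$. Define
\[
Q=\sum_{i\ne j}b_{ij}(Z_i-EZ_i)^\top(Z_j-EZ_j),\qquad
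b_{ij}=-2p^{-1}w_{ij}f'(\tau_{ij}).
\]
This is the term $\Delta_{1,1}$ of YZ. Summands belonging to different
unordered pairs are uncorrelated, so its variance is
\begin{equation}\label{eq:s0}
\sigma_0^2=\frac8{p^2}\bigg\{\frac{f'(\tau_1)^2\tr(\Sigma_1^2)}{n(n-1)}
+\frac{f'(\tau_2)^2\tr(\Sigma_2^2)}{m(m-1)}
+\frac{2f'(\tau_3)^2\tr(\Sigma_1\Sigma_2)}{nm}\bigg\}=O(N^{-2}p^{-1}).
\end{equation}
The next result holds for every alternative and all $N$ and $p$.

\begin{proposition}\label{prop:key}
Under Assumptions \ref{a1}--\ref{a4},
\begin{equation}\label{eq:exp}
\|\MMD^2_{n,m}-\MMD^2-L-Q\|_2\le C(Np)^{-1},
\end{equation}
and, if $\sigma_0>0$,
\begin{equation}\label{eq:key}
d\bigg(\frac{\MMD^2_{n,m}-\MMD^2}{\sigma_0}\bigg)
\le\frac{C(Np)^{-1}+\|L\|_2}{\sigma_0}.
\end{equation}
\end{proposition}

\subsection{The four limit theorems}
In our notation, the centering constants of YZ are
\[
\Delta_0=f(\tau_1)+f(\tau_2)-2f(\tau_3),\qquad
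T_1=\frac12\sum_{i\ne j}w_{ij}f''(\tau_{ij})E(D_{ij}^2).
\]
Let $L_s$ be the result of applying $\Pi$ to the array
$f^{(s)}(\tau_{ij})D_{ij}^s/s!$. Then
\begin{align*}
\frac{(s!)^2}{4}\var(L_s)
={}&\frac1n\var\{f^{(s)}(\tau_1)E(D_{12}^s\mid Z_1)-f^{(s)}(\tau_3)E(D_{1N}^s\mid Z_1)\}\\
&+\frac1m\var\{f^{(s)}(\tau_2)E(D_{N-1,N}^s\mid Z_N)-f^{(s)}(\tau_3)E(D_{1N}^s\mid Z_N)\}.
\end{align*}
Assumption 8 of YZ requires the two variances on the right to be
$o(N^{-1}p^{-1})$ for $1\le s<l$. It therefore says that
$\var(L_s)=o(N^{-2}p^{-1})$ for these $s$. The first term is
\begin{equation}\label{eq:L1}
\begin{split}
L_1={}&\frac2{np}\sum_{i=1}^n\big[\{f'(\tau_1)-f'(\tau_3)\}
(\|\Gamma_1U_i\|^2-\tr\Sigma_1)-2f'(\tau_3)\delta^\top\Gamma_1U_i\big]\\
&+\frac2{mp}\sum_{j=1}^m\big[\{f'(\tau_2)-f'(\tau_3)\}
(\|\Gamma_2V_j\|^2-\tr\Sigma_2)+2f'(\tau_3)\delta^\top\Gamma_2V_j\big],
\end{split}
\end{equation}
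which is their $\Delta_{1,2}+\Delta_{1,3}$. Put $\sigma_1^2=\var(L_1)$ and
\[
\varepsilon^2=\frac1N\sum_{i=1}^2\bigg[\frac{\delta^\top\Sigma_i\delta}{p^2}
+\frac{\{f'(\tau_i)-f'(\tau_3)\}^2}{p}\bigg].
\]
Their Assumption 6 says that $\varepsilon^2=o(N^{-2}p^{-1})$.

\begin{theorem}[Yan and Zhang]\label{thm}
Let Assumptions \ref{a1}--\ref{a4} hold and let $N,p\to\infty$. In
\textup{(i)--(iii)}, suppose that $\sigma_0^2=\Theta(N^{-2}p^{-1})$. The
following limits hold in distribution.
\begin{enumerate}
\item[\textup{(i)}] If $P_X=P_Y$, then $\MMD^2_{n,m}/\sigma_0\to N(0,1)$. In
fact $d(\MMD^2_{n,m}/\sigma_0)\le Cp^{-1/2}$.
\item[\textup{(ii)}] If $\varepsilon^2=o(N^{-2}p^{-1})$ and $N=o(p)$, then
$(\MMD^2_{n,m}-\Delta_0-T_1)/\sigma_0\to N(0,1)$.
\item[\textup{(iii)}] Let $l\ge3$. Suppose that the factors have uniformly
bounded moments of order $4l$ and that $g$ has bounded continuous derivatives
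of orders $1,\dots,l$. If $\var(L_s)=o(N^{-2}p^{-1})$ for $1\le s<l$ and
$N=o(p^{l-1})$, then $(\MMD^2_{n,m}-\MMD^2)/\sigma_0\to N(0,1)$.
\item[\textup{(iv)}] If $\sigma_1^2=\omega(\max\{p^{-3},N^{-2}p^{-1}\})$, then
$(\MMD^2_{n,m}-\Delta_0-T_1)/\sigma_1\to N(0,1)$.
\end{enumerate}
\end{theorem}

By \eqref{eq:D} below, $T_1=O(p^{-1})$. It can thus be dropped from (ii) when
$N=o(p^{1/2})$, and from (iv) when also $\sigma_1=\omega(p^{-1})$. This gives
Corollaries 1 and 2 of YZ.

\begin{remark}\label{rem:var}
The lower bounds on $\sigma_0$ and $\sigma_1$ are not printed among the
hypotheses of YZ. They are exactly the bounds asserted in the first lines of
the proofs of their Theorems 1 and 2, and some such condition is necessary.
Indeed, $\sigma_0=0$ if $f'$ vanishes at $\tau_1,\tau_2,\tau_3$. Also, take the
Gaussian kernel, $N=p$, $\delta=0$, $\Gamma_1=I$, $\Gamma_2=2I$ and random
signs as factors. The printed hypothesis of their Theorem 2 then holds, but
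$L_1=0$.

Apart from degeneracies of this kind, the bounds follow from the printed
hypotheses. Suppose that $f'$ has no zero in $(0,\infty)$, as for all the
examples in YZ. Then $\sigma_0^2=\Theta(N^{-2}p^{-1})$ by \eqref{eq:s0} and
$\tr(\Sigma_1^2)\ge(\tr\Sigma_1)^2/p$. Next, each factor $u$ satisfies
\[
\var\{x(u^2-1)+yu\}=(y+xEu^3)^2+x^2\{Eu^4-1-(Eu^3)^2\},
\]
and the last expression in braces vanishes only for two-point laws. If it is
bounded away from zero, this variance is $\Theta(x^2+y^2)$, so \eqref{eq:L1}
and \eqref{eq:varS} below give $\sigma_1^2=\Theta(\varepsilon^2)$. The printed
hypothesis of their Theorem 2 states that one of the four terms of
$\varepsilon^2$ is $\omega(\max\{p^{-3},N^{-2}p^{-1}\})$, so (iv) applies.
\end{remark}

\section{Power analysis}
Consider the test that rejects when $\MMD^2_{n,m}>z_{1-\alpha}\sigma_0$, where
$z_{1-\alpha}=\Phi^{-1}(1-\alpha)$ and $\Phi$ is the standard normal
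distribution function. Replacing $\sigma_0$ by a ratio-consistent estimator
does not affect the limits below. We first bound the signal when the low-order
moments agree.

\begin{proposition}\label{prop:match}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a4} hold with $\mu_1=\mu_2$ and
$\Gamma_1=\Gamma_2$, and let $r\ge1$. Suppose that corresponding entries of
$U_1$ and $V_1$ have the same first $2r$ moments, that their moments of order
$8r$ are uniformly bounded, and that $f$ is $C^{2r+2}$ on $(0,\infty)$. Then
$|\MMD^2|\le Cp^{-2r}$.
\end{proposition}

This is the bound on $\MMD^2$ in Lemma 2 of YZ, for both $l=2r+1$ and $l=2r+2$,
without their Assumption 9 on moment tensors. Their proof also takes
$\Gamma_1=\Gamma_2$. For odd $l$ we use one derivative more than their
Assumption $5'$ lists, but no more than their proof, which expands to order
$2(l-1)\ge2r+2$.

For the usual kernels, their Assumption 8 can be removed as well. Recall that
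$k$ is conditionally positive definite if $\sum_{i,j}c_ic_jk(z_i,z_j)\ge0$
whenever $\sum_ic_i=0$. The Gaussian, Laplace and rational quadratic kernels
and the energy distance have this property.

\begin{proposition}\label{prop:cpd}
Under Assumptions \ref{a1}--\ref{a4}, if $k$ is conditionally positive
definite, then $\|L\|_2^2\le C\,\MMD^2/(Np)$.
\end{proposition}

\begin{corollary}\label{cor}
Let Assumptions \ref{a1}--\ref{a4} hold, $\sigma_0^2=\Theta(N^{-2}p^{-1})$ and
$N,p\to\infty$. Suppose either that the hypotheses of
Theorem~\ref{thm}\textup{(iii)} hold or that $k$ is conditionally positive
definite. Then the power of the test is
\[
\Phi(-z_{1-\alpha}+\MMD^2/\sigma_0)+o(1).
\]
If moreover the hypotheses of Proposition~\ref{prop:match} hold and
$N=o(p^{2r-1/2})$, then $\MMD^2_{n,m}/\sigma_0\to N(0,1)$ in distribution, and
the power tends to $\alpha$.
\end{corollary}

The last assertion recovers Corollary 3 of YZ. For conditionally positive
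definite kernels, the power formula needs neither a local alternative nor a
restriction on the growth of $N$.

\section{Discussion}
Proposition~\ref{prop:key} shows where the restrictions between $N$ and $p$
come from. They are needed only to control $L$ and to approximate the
population MMD. It also explains why the accuracy under the null is governed by
the dimension, as YZ observed in simulations. We have not revisited their
variance estimator or their explicit formulas for the Taylor coefficients of
$\MMD^2$, since the CLTs do not depend on them. Independence of the factors
enters the proof of Theorem~\ref{thm} only through the facts on quadratic
polynomials in Appendix~\ref{app:A}. It would be interesting to find
substitutes for these facts for spherical and compositional data.

\appendix
\section{Two lemmas on quadratic polynomials}\label{app:A}
We use two general inequalities. For martingale differences $d_a$ and $s\ge2$,
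\citet[Theorem 3.2]{burkholder} gives
$\|\sum_ad_a\|_s\le C_s\|(\sum_ad_a^2)^{1/2}\|_s$. Minkowski's inequality then
yields
\begin{equation}\label{eq:burk}
\Big\|\sum_ad_a\Big\|_s^2\le C_s^2\sum_a\|d_a\|_s^2.
\end{equation}
Stein's bound \citep[Theorem 3.1]{ross} states that, for integrable $W$,
\begin{equation}\label{eq:stein}
d(W)\le\sup_\phi|E\{\phi'(W)-W\phi(W)\}|,
\end{equation}
where the supremum is over functions with $|\phi|\le2$, $|\phi'|\le1$ and
$\phi'$ Lipschitz with constant $2$.

In this section, $\xi$ is a vector of independent variables with mean zero and
variance one, $A$ is a symmetric matrix, $\beta$ is a vector, and
\[
S=\xi^\top A\xi-\tr A+\beta^\top\xi,\qquad
h_a=A_{aa}(\xi_a^2-1)+\beta_a\xi_a.
\]
Let $M$ be $A$ with its diagonal set to zero. Then
$S=\sum_ah_a+\xi^\top M\xi$, and orthogonality gives
\begin{equation}\label{eq:varS}
\var(S)=\sum_aEh_a^2+2\|M\|_\F^2.
\end{equation}
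The first lemma and its proof are standard; compare \citet[Lemma 2.7]{bs}.

\begin{lemma}\label{lem:mom}
If $s\ge2$ and $\max_aE|\xi_a|^{2s}\le C$, then
$\|S\|_s\le C(\|A\|_\F+\|\beta\|)$.
\end{lemma}
\begin{proof}
For $A=0$, apply \eqref{eq:burk} to $d_a=\beta_a\xi_a$. In general, $S$ is the
sum of the martingale differences $d_a=h_a+2\xi_a\sum_{b<a}A_{ab}\xi_b$.
Independence and the case $A=0$ give
$\|d_a\|_s^2\le C(\beta_a^2+\sum_bA_{ab}^2)$. Apply \eqref{eq:burk} again.
\end{proof}

\begin{lemma}\label{lem:clt}
If $\max_aE\xi_a^8\le C$ and $\sigma^2=\var(S)>0$, then
\[
d(S/\sigma)\le C\bigg\{\frac{\|A\|_\op}{\sigma}
+\frac{(\sum_aEh_a^4)^{1/2}}{\sigma^2}\bigg\}.
\]
\end{lemma}
\begin{proof}
Rescale so that $\sigma=1$. Put $\eta=M\xi$, $e_a=h_a+\xi_a\eta_a$ and
$d_a=h_a+2\xi_a\eta_a$. Then $S=\sum_ae_a$, and neither $\eta_a$ nor $S-d_a$
involves $\xi_a$. If $E_a$ denotes integration over $\xi_a$ alone, then
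\[
E_ae_a=0,\qquad v_a:=E_a(e_ad_a)=Eh_a^2+3c_a\eta_a+2\eta_a^2,
\qquad\text{where }c_a=E(h_a\xi_a).
\]
Let $\phi$ be as in \eqref{eq:stein}, and put $R_a=E|h_a|^3+E|\eta_a|^3$. By
H\"older's and Jensen's inequalities, both $E|e_ad_a^2|$ and $E|v_ad_a|$ are at
most $\|e_a\|_3\|d_a\|_3^2\le CR_a$. Hence
\begin{align*}
E\{e_a\phi(S)\}&=E[e_a\{\phi(S)-\phi(S-d_a)\}]
=E\{e_ad_a\phi'(S-d_a)\}+O(R_a)\\
&=E\{v_a\phi'(S-d_a)\}+O(R_a)=E\{v_a\phi'(S)\}+O(R_a).
\end{align*}
Summing over $a$ and using \eqref{eq:stein} gives
$d(S)\le\|\sum_av_a-1\|_2+C\sum_aR_a$. By \eqref{eq:varS}, we have
$\|c\|^2\le\sum_aEh_a^2\le1$, $\|M\|_\F\le1$ and
\[
\sum_av_a-1=3(Mc)^\top\xi+2\{\xi^\top M^2\xi-\tr(M^2)\}.
\]
Write $M_a$ for the $a$th row of $M$. Lemma~\ref{lem:mom} gives
\[
\Big\|\sum_av_a-1\Big\|_2\le C(\|Mc\|+\|M^2\|_\F)\le C\|M\|_\op,\qquad
\sum_aE|\eta_a|^3\le C\sum_a\|M_a\|^3\le C\|M\|_\op.
\]
Finally, $\|M\|_\op\le2\|A\|_\op$, and
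$\sum_aE|h_a|^3\le(\sum_aEh_a^4)^{1/2}$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of the central limit theorems}\label{app:B}
\subsection{Three estimates}
Write $Z_i-EZ_i=G_i\zeta_i$, where $G_i$ is $\Gamma_1$ or $\Gamma_2$ and
$\zeta_i$ is the vector of factors. With $J=(G_i,-G_j)$, the variable $pD_{ij}$
is the polynomial $S$ in $(\zeta_i,\zeta_j)$ given by $A=J^\top J$ and
$\beta=2J^\top(EZ_i-EZ_j)$. Since $J$ has $p$ rows and $\|J\|_\op^2\le2K$, both
$\|A\|_\F^2$ and $\|\beta\|^2$ are $O(p)$. By Lemma~\ref{lem:mom},
\begin{equation}\label{eq:D}
\|D_{ij}\|_s\le Cp^{-1/2}
\end{equation}
whenever $s\ge2$ and the factors have bounded moments of order $2s$.

Next, Assumption~\ref{a4} implies $|f(x)|\le C(1+x)$. If $s\ge1$ and $f$ is
$C^s$ on $(0,\infty)$, then
\begin{equation}\label{eq:taylor}
\rho^{(s)}_{ij}:=k_{ij}-\sum_{t=0}^{s-1}\frac{f^{(t)}(\tau_{ij})}{t!}D_{ij}^t
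\qquad\text{satisfies}\qquad|\rho^{(s)}_{ij}|\le C|D_{ij}|^s.
\end{equation}
For $|D_{ij}|\le\tau_{ij}/2$ this is Taylor's theorem. Otherwise $|D_{ij}|$ is
bounded away from zero, and each term in the definition is itself at most
$C|D_{ij}|^s$ in absolute value. This replaces Lemma A.1 of YZ.

Lastly, every array $\rho$ satisfies
\begin{equation}\label{eq:proj}
\|\Pi(\rho)\|_2\le CN^{-1/2}\max_{i\ne j}\|\rho_{ij}\|_2,\qquad
\Big\|\sum_{i\ne j}w_{ij}\rho_{ij}^\circ\Big\|_2
\le CN^{-1}\max_{i\ne j}\|\rho_{ij}\|_2.
\end{equation}
Both bounds follow from $|w_{ij}|\le CN^{-2}$ and orthogonality. In the first
sum, the terms grouped by $i$ are $N$ independent centered variables. In the
second, $\rho^\circ_{ij}$ has conditional mean zero given either argument, so
terms belonging to different unordered pairs are uncorrelated.

\subsection{Proof of Proposition \ref{prop:key}}
The operation $\rho\mapsto\rho^\circ$ removes functions of one argument, so
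$D^\circ_{ij}=-2p^{-1}(Z_i-EZ_i)^\top(Z_j-EZ_j)$. Substituting
$k_{ij}=f(\tau_{ij})+f'(\tau_{ij})D_{ij}+\rho^{(2)}_{ij}$ in the last sum of
\eqref{eq:hoef} gives
\[
\MMD^2_{n,m}-\MMD^2=L+Q+\sum_{i\ne j}w_{ij}(\rho^{(2)}_{ij})^\circ.
\]
By \eqref{eq:D} and \eqref{eq:taylor}, $\|\rho^{(2)}_{ij}\|_2\le C/p$. Thus
\eqref{eq:proj} proves \eqref{eq:exp}.

Stack $\zeta_1,\dots,\zeta_N$ into one vector $\xi$. Let
$G=\mathrm{diag}(G_1,\dots,G_N)$ and $B=(b_{ij})$, with $b_{ii}=0$. Then
\[
Q=\xi^\top A\xi,\qquad A=G^\top(B\otimes I_p)G,\qquad
\|A\|_\op\le K\|B\|_\F\le C(Np)^{-1}.
\]
The diagonal of $A$ is zero, so every $h_a$ vanishes, and Lemma~\ref{lem:clt}
gives $d(Q/\sigma_0)\le C(Np\sigma_0)^{-1}$. Together with \eqref{eq:exp}, this
proves \eqref{eq:key}.\qed

\subsection{Proof of Theorem \ref{thm}}
By \eqref{eq:D}--\eqref{eq:proj},
\begin{equation}\label{eq:Lexp}
\Big\|L-\sum_{s=1}^{l-1}L_s\Big\|_2=\|\Pi(\rho^{(l)})\|_2\le CN^{-1/2}p^{-l/2}.
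\end{equation}
This holds for $l=2$ under Assumptions \ref{a1}--\ref{a4}, and for the given
$l$ in (iii). Since $ED_{ij}=0$ and $\sum_{i\ne j}|w_{ij}|=4$, we also have
\begin{equation}\label{eq:bias}
|\MMD^2-\Delta_0-T_1|=\Big|\sum_{i\ne j}w_{ij}E\rho^{(3)}_{ij}\Big|\le Cp^{-3/2}.
\end{equation}

In (i)--(iii), the right side of \eqref{eq:key} is
$O(p^{-1/2})+\|L\|_2/\sigma_0$.

(i) Here $\psi=0$, so $L=0$. Also $\MMD^2=0$.

(ii) Lemma~\ref{lem:mom} applied to \eqref{eq:L1} gives
$\|L_1\|_2\le C\varepsilon=o(\sigma_0)$. Since $N=o(p)$, the bounds
\eqref{eq:Lexp} with $l=2$ and \eqref{eq:bias} are both $o(\sigma_0)$.

(iii) Each $\|L_s\|_2$ with $s<l$ is $o(\sigma_0)$ by hypothesis. So is the
bound \eqref{eq:Lexp}, since $N=o(p^{l-1})$.

(iv) By hypothesis, $N^{-1}p^{-1/2}$ and $p^{-3/2}$ are $o(\sigma_1)$. Hence so
are their weighted geometric means $N^{-1/2}p^{-1}$ and $(Np)^{-3/4}$. Now
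\eqref{eq:s0}, \eqref{eq:exp}, \eqref{eq:Lexp} with $l=2$, and \eqref{eq:bias}
give
\[
\|\MMD^2_{n,m}-\Delta_0-T_1-L_1\|_2=o(\sigma_1).
\]
By \eqref{eq:L1}, $L_1$ is a polynomial $S$ in $\xi$ with a block diagonal
matrix $A$, where $\|A\|_\op\le C(Np)^{-1}=o(\sigma_1)$ and
$\|A\|_\F^2\le C(Np)^{-1}$. The triangle inequality gives
$|\beta_a|\le\|h_a\|_2+C|A_{aa}|$, and hence
$\|h_a\|_4\le C(\|h_a\|_2+|A_{aa}|)$. The law of each $h_a$ is repeated $n$ or
$m$ times, so \eqref{eq:varS} gives $Eh_a^2\le C\sigma_1^2/N$. Therefore
\[
\sum_aEh_a^4\le C\sum_a(Eh_a^2)^2+C\|A\|_\op^2\|A\|_\F^2
\le C\sigma_1^4/N+C(Np)^{-3}=o(\sigma_1^4),
\]
and $d(L_1/\sigma_1)\to0$ by Lemma~\ref{lem:clt}.\qed

\section{Proofs of the power results}
\begin{proof}[Proof of Proposition \ref{prop:match}]
Put $l=2r+1$, $\Gamma=\Gamma_1$, $H=\Gamma^\top\Gamma$ and $\tau=\tau_1$.
Multiply $f$ by a smooth function with compact support in $(0,\infty)$ that
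equals one near the compact interval containing $\tau$. This changes $k_{ij}$
by at most $CD_{ij}^{4r}$, and so changes $\MMD^2$ by $O(p^{-2r})$, by
\eqref{eq:D}. We may thus assume that $f$ and its first $l+1$ derivatives are
bounded.

\textbf{Part 1: swapping.} We have $0\le H_{aa}\le K$ and $\tr H=O(p)$. Split
$\{1,\dots,q\}$ into consecutive blocks, closing a block as soon as its sum of
$H_{aa}$ reaches $K$. There are $O(p)$ blocks, each with sum at most $2K$.
Replacing $V_1$ by $U_1$ one block at a time gives $P_U-P_V=\sum_I\nu_I$ for
their laws. Here $\nu_I$ is the product of the law of $U_1$ on the blocks
before $I$, the difference of the two laws on $I$, and the law of $V_1$ on the
blocks after $I$. Hence
\[
\MMD^2=\sum_{I,J}\iint f\big(p^{-1}\|\Gamma(u-v)\|^2\big)\,d\nu_I(u)\,d\nu_J(v).
\]
Fix $I$ and $J$. Write $p^{-1}\|\Gamma(u-v)\|^2=t+\eta$, where $t$ is the value
obtained by setting $u_I=0$ and $v_J=0$. Then $p\eta$ is a quadratic form in
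$(u,v)$. Its matrix keeps the entries of
$\big(\begin{smallmatrix}H&-H\\-H&H\end{smallmatrix}\big)$ that lie in a row or
column belonging to $u_I$ or $v_J$. It has bounded trace and Frobenius norm,
because $\sum_bH_{ab}^2\le KH_{aa}$. The measure $\nu_I\otimes\nu_J$ is a
signed sum of four product laws. Under each of them, Lemma~\ref{lem:mom} and
the argument for \eqref{eq:D} give
\[
\|\eta\|_{l+1}\le C/p,\qquad E|t-\tau|\le E|t+\eta-\tau|+E|\eta|\le Cp^{-1/2},
\]
where we used $2(l+1)\le8r$. Now expand
\[
f(t+\eta)=\sum_{j=0}^lf^{(j)}(t)\eta^j/j!+O(|\eta|^{l+1}).
\]
Summed over $I$ and $J$, the remainders contribute
$O(p^2p^{-l-1})=O(p^{-2r})$.

\textbf{Part 2: cancellation.} Integrate over $(u_I,v_J)$ first. In these
variables, $t$ is constant and $\eta^j$ is a polynomial of degree at most $2j$.
Since the moments below order $l$ agree, a monomial integrates to zero unless
it is divisible by $u_a^lv_b^l$ for some $a\in I$ and $b\in J$. Thus all terms
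with $j<l$ vanish, and for $j=l$ only the monomials $u_a^lv_b^l$ remain. Let
$\kappa_a=EU_1(a)^l-EV_1(a)^l$ be the difference between the $l$th moments of
the $a$th entries. Since $Ef^{(l)}(t)=f^{(l)}(\tau)+O(p^{-1/2})$ uniformly in
$I$ and $J$,
\begin{equation}\label{eq:swap}
\MMD^2=\frac1{l!\,p^l}\sum_{a,b}\kappa_a\kappa_bc_{ab}
\{f^{(l)}(\tau)+O(p^{-1/2})\}+O(p^{-2r}),
\end{equation}
where $c_{ab}$ is the coefficient of $x^ly^l$ in
$(H_{aa}x^2-2H_{ab}xy+H_{bb}y^2)^l$. As $l$ is odd, the middle term must be
chosen an odd number of times. Hence
\[
c_{ab}=\gamma H_{ab}(H_{aa}H_{bb})^r+O(H_{ab}^2),\qquad\gamma=-2\,l!/(r!)^2.
\]
Put $z_a=\kappa_aH_{aa}^r$. Then $\|z\|^2=O(p)$, $\|H\|_\F^2=O(p)$ and
$\sum_{a,b}|z_aH_{ab}z_b|\le\|z\|^2\|H\|_\F$. The sum in \eqref{eq:swap} is
therefore bounded in absolute value by
\[
C\big(z^\top Hz+p^{-1/2}\|z\|^2\|H\|_\F+\|H\|_\F^2\big)=O(p).
\]
Since $p^{1-l}=p^{-2r}$, the proof is complete.
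\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cpd}]
We use the familiar link between the variance of the witness function and the
kernel covariance operator; see, for example, \citet{kubler}. Consider the form
$\langle\nu,\nu'\rangle=\iint k\,d\nu\,d\nu'$ on signed measures with total
mass zero and finite absolute first moment. It is positive semidefinite on
finitely supported measures by hypothesis, and in general by approximation,
because $k$ is Lipschitz.

Let $\psi_0=\psi-E\psi(X_1)$, $v=E\psi_0(X_1)^2$ and $d\nu=\psi_0\,dP_X$. Then
$\langle P_X-P_Y,\nu\rangle=v$. Expand $k_{12}$ by \eqref{eq:taylor} with
$s=2$. Functions of one argument integrate to zero against $\nu\otimes\nu$, so
\[
\langle\nu,\nu\rangle=-\frac{2f'(\tau_1)}p\big\|E\{\psi_0(X_1)(X_1-\mu_1)\}\big\|^2
+E\{\psi_0(X_1)\psi_0(X_2)\rho^{(2)}_{12}\}\le\frac{Cv}p.
\]
Here the squared norm is at most $Kv$, and the last expectation is at most
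$v\|\rho^{(2)}_{12}\|_2$. The Cauchy--Schwarz inequality for the form gives
$v^2\le\MMD^2\cdot Cv/p$, that is, $v\le C\,\MMD^2/p$. The same bound holds for
$\var\{\psi(Y_1)\}$, and \eqref{eq:L} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\lambda=\MMD^2/\sigma_0$ and $W=\MMD^2_{n,m}/\sigma_0-\lambda$. Under the
hypotheses of Theorem~\ref{thm}(iii), $W\to N(0,1)$, which gives the power
formula. If $k$ is conditionally positive definite, then $\lambda\ge0$, and
Proposition~\ref{prop:cpd} gives $\|L\|_2^2/\sigma_0^2\le C\lambda p^{-1/2}$.
Along a subsequence on which $\lambda$ is bounded, \eqref{eq:key} again gives
$W\to N(0,1)$. Along one on which $\lambda\to\infty$, \eqref{eq:exp} gives
$\|W\|_2=O(\lambda^{1/2})$, and the power tends to one by Chebyshev's
inequality. Every subsequence has a further subsequence of one of these types,
so the formula holds. For the last assertion, Proposition~\ref{prop:match}
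gives $\lambda=O(Np^{1/2-2r})\to0$.
\end{proof}

\end{document}
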